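\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\n}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
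\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\dia}{\diamond}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof for the Hartree $\Phi^4_3$-measures]
{A short proof of the (non-)construction of the Hartree $\Phi^4_3$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81T08, 60H30, 60G15}
\keywords{Hartree $\Phi^4_3$-measure; Gibbs measure; phase transition; Gaussian concentration; Wiener chaos}

\begin{abstract}
Oh, Okamoto, and Tolomeo (2020) determined when the Gibbs measure on the three-dimensional torus with a Hartree interaction, given by the Bessel potential of order $\beta$, can be constructed. The focusing measure exists for $\beta>2$, fails to exist for $\beta<2$, and undergoes a phase transition in the coupling constant at $\beta=2$. We give a short proof of their theorem. Normalizability, including the critical case, follows from Gaussian concentration, and non-normalizability follows from Jensen's inequality with one explicit Gaussian measure.

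We also prove the defocusing part of the theorem: the truncated measures converge for every $\beta>0$, and the limit is singular with respect to the Gaussian free field exactly when $\beta\le\frac12$. The nonlinear stochastic estimates are all reduced, by the Cauchy--Schwarz inequality, to two elementary sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hartree $\Phi^4_3$-measure and its phase transition}

Let $\mu$ be the massive Gaussian free field on $\T^3=(\R/2\pi\Z)^3$, and let $V$ be the Bessel potential of order $\be>0$, so that $\ft V(n)=\jb n^{-\be}=(1+|n|^2)^{-\be/2}$. This paper concerns the formal expression
\begin{equation}\label{formal}
d\rho(u)=Z^{-1}\exp\bigg(\frac\s4\int_{\T^3}(V*\wick{u^2})\,\wick{u^2}\,dx
-A\bigg|\int_{\T^3}\wick{u^2}\,dx\bigg|^\g\bigg)d\mu(u).
\end{equation}
The model is called focusing if $\s>0$. It is called defocusing if $\s<0$, in which case one takes $A=0$.

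Focusing Gibbs measures go back to Lebowitz, Rose, and Speer \cite{LRS}, who worked on the circle. Brydges and Slade \cite{BS} showed that the local quartic interaction cannot be normalized on $\T^2$. Bourgain \cite{Bo} constructed the focusing Hartree measure on $\T^3$, with a cutoff on the Wick-ordered mass, for $\be>2$. Oh, Okamoto, and Tolomeo then settled the three-dimensional problem. Their main theorem reads as follows; precise versions are Theorems \ref{THM:def} and \ref{THM:foc} below.

\begin{theorem}[{\cite[Theorem 1.1]{OOT}}]\label{THM:main}
\textup{(i) (focusing case).} Let $\s>0$.
\begin{itemize}
\item If $\be>2$ and $\max(\frac{\be+1}{\be-1},2)\le\g<3$, with $\g>2$ if $\be=3$, then $\rho$ exists for large $A$.
\item If $1<\be<2$, then $Z=\infty$ for all $A,\g>0$.
\item If $\be=2$, then $\rho$ exists for small $\s$, $\g=3$, and large $A$, whereas $Z=\infty$ for large $\s$ and all $A,\g>0$.
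\end{itemize}
In each case of existence, $\rho$ is the limit of its truncations and is equivalent to $\mu$.

\smallskip\noindent
\textup{(ii) (defocusing case).} Let $\s<0$ and $A=0$. For every $\be>0$, with further renormalizations if $\be\le1$, the truncated measures converge. The limit is equivalent to $\mu$ if $\be>\frac12$ and singular with respect to $\mu$ if $\be\le\frac12$.
\end{theorem}

The proof in \cite[Sections 5 and 6, Appendix B]{OOT} uses the variational method of Barashkov and Gubinelli \cite{BG}, with separate arguments for three focusing and three defocusing regimes. Bringmann \cite{Br} treated the defocusing case independently by the same method. Recently, L\"u \cite[Appendix C]{Lu} gave a shorter construction of the focusing measure with a mass cutoff when $\ft V$ is summable, which here means $\be>3$. We are not aware of an earlier simplification covering the critical or the singular regime.

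Our aim is a short proof of the whole of Theorem \ref{THM:main}. The simplification comes from four observations.

\smallskip\noindent
(a) \emph{The stochastic terms need not be studied one at a time.} Each moment of a product that we need is a sum of connected diagrams with three or four vertices, and the Cauchy--Schwarz inequality bounds all such diagrams at once (Lemma \ref{LEM:diag}). In particular, the Hessian of the interaction is controlled by the trace of its fourth power. This replaces the random operator estimate \cite[Lemma 6.4]{OOT} and the regularity analysis of products in \cite[Appendix B]{OOT}.

\smallskip\noindent
(b) \emph{One deterministic estimate serves every $\be>0$ and both signs of $\s$} (Lemma \ref{LEM:P}). The quantity it bounds is a polynomial in the stochastic data, so the difference estimates needed for convergence are automatic. Tightness and singularity then follow from a single concentration bound (Lemma \ref{LEM:conc}).

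\smallskip\noindent
(c) \emph{The critical case needs no separate argument.} By Gaussian concentration, it suffices to control the interaction on translates of a set of probability $\frac12$. On such a set the endpoint norm $B^{-1/2}_{2,\infty}$ of the field is bounded by a deterministic constant. Interpolation then replaces the analysis in \cite[Subsection 5.6]{OOT}.

\smallskip\noindent
(d) \emph{Non-normalizability needs no stochastic control.} We replace each low Gaussian Fourier coefficient $g_n$ by $(1+g_n)/\sqrt2$. This preserves the second moment of every mode, and hence the expected mass, while creating a peak at the origin.

\begin{remark}
Several ideas are borrowed. The change of drift in Subsection \ref{SUB:var} is due to \cite{BG}. The comparison of almost minimizers in Subsection \ref{SUB:uniq} is that of \cite{OOT}, and Lemma \ref{LEM:Q}\,(ii) is a finite-difference variant of \cite[Lemma 6.1]{OOT}. Detecting singularity through the interaction itself follows \cite{BG2,OOT}. Trading the mass of the low modes for a peak is the mechanism of \cite{OOT,TW}. The use of concentration in (c) is in the spirit of the generalized Fernique theorem \cite{FO}, and the contraction norms in (a) are familiar from the fourth moment theorem \cite{NP}. We assume no result from these papers. Apart from textbook analysis, we use only the general Gaussian facts stated in Subsection \ref{SUB:tools}.

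The paper \cite{OOT} goes on to construct wave and heat dynamics preserving $\rho$. Those are separate theorems, which we do not reprove.
\end{remark}

\subsection{Hartree Gibbs measures}

We give $\T^3$ the normalized Lebesgue measure and write $e_n=e^{in\cdot x}$. All fields are real-valued. Put $g_n=g_n(u)=\jb n\ft u(n)$. Under $\mu$, the $g_n$ are centered and jointly Gaussian, with $\E[g_ng_m]=\ind_{n+m=0}$. Let $\pi_N$ be the projection onto frequencies $|n|\le N$, and set
\[
u_N=\pi_Nu,\qquad \s_N=\sum_{|n|\le N}\jb n^{-2}\sim N,\qquad
\wick{u_N^2}=u_N^2-\s_N,\qquad m_N(u)=\int_{\T^3}\wick{u_N^2}\,dx.
\]
We use the counterterms of \cite{OOT}:
\[
\kappa_N(n)=\sum_{\substack{|k|\le N\\ k\ne-n}}\frac{\ft V(n+k)}{\jb k^2},\qquad
\alpha_N=\sum_{|n|\le N}\frac{\kappa_N(n)}{\jb n^2},\qquad
K_N(u)=\sum_{|n|\le N}\kappa_N(n)\frac{|g_n|^2-1}{\jb n^2}.
\]
The renormalized potential energies are
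\begin{equation}\label{RN}
R_N(u)=\frac14\int_{\T^3}(V*\wick{u_N^2})\,\wick{u_N^2}\,dx-\frac{\alpha_N}2,
\qquad R_N^\dia=R_N-K_N.
\end{equation}
Let $W_N$ be the component of $R_N$ in the fourth Wiener chaos (see \eqref{WN}), and let $v_N=\E_\mu[W_N^2]$.

\medskip\noindent
$\bullet$ {\bf Defocusing case.} Write $\ld=-\s>0$.

\begin{theorem}[defocusing case]\label{THM:def}
Let $\ld>0$ and $1\le p<\infty$.

\smallskip\noindent
\textup{(i)} If $\be>1$, then $R_N$ converges in $L^p(\mu)$ to a limit $R$, and $e^{-\ld R_N}\to e^{-\ld R}$ in $L^p(\mu)$.

\smallskip\noindent
\textup{(ii)} If $\be>\frac12$, the same holds with $R_N^\dia$ in place of $R_N$.

\smallskip\noindent
\textup{(iii)} If $0<\be\le\frac12$, define probability measures by
\begin{equation}\label{rhoN}
d\rho_N=Z_N^{-1}\exp\big(-\ld R_N^\dia-\tfrac12\ld^2v_N\big)\,d\mu.
\end{equation}
Then $Z_N$ has a limit in $(0,\infty)$, and $\rho_N$ converges weakly on $B^{-s}_{\infty,1}(\T^3)$ for every $s>\frac12$. The limit $\rho$ and $\mu$ are mutually singular.
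\end{theorem}

The constant $\frac12\ld^2v_N$ has no effect on $\rho_N$.\footnote{In \cite{OOT}, where $\ld=1$, the constant is $\frac12v_N$ computed with $V-1$ in place of $V$. By \eqref{w}, the two choices differ by partial sums of a series dominated by $\sum_{n,m}\jb n^{-4}\jb m^{-4}$. Thus (iii) holds for either choice.}

\medskip\noindent
$\bullet$ {\bf Focusing case.} For $\s,A,\g>0$, put $\RR_N=\s R_N-A|m_N|^\g$.

\begin{theorem}[focusing case]\label{THM:foc}
Let $\be>1$. Then $\RR_N$ converges to a limit $\RR$ in $L^p(\mu)$ for every finite $p\ge1$.

\smallskip\noindent
\textup{(i)} Let $\be>2$ and $\max(\frac{\be+1}{\be-1},2)\le\g<3$, with $\g>2$ if $\be=3$. Given $\s>0$ and a finite $p\ge1$, for all sufficiently large $A$ we have
\begin{equation}\label{conv}
e^{\RR_N}\longrightarrow e^{\RR}\quad\text{in }L^p(\mu).
\end{equation}

\noindent
\textup{(ii)} Let $1<\be<2$. For all $\s,A,\g>0$,
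\begin{equation}\label{div}
\lim_{N\to\infty}\E_\mu[e^{\RR_N}]=\E_\mu[e^{\RR}]=\infty.
\end{equation}

\noindent
\textup{(iii)} Let $\be=2$. There are $0<\s_0\le\s_1<\infty$ with the following properties. If $\s<\s_0$, $\g=3$, and $A$ is sufficiently large, then \eqref{conv} holds for $1\le p<\s_0/\s$. If $\s>\s_1$, then \eqref{div} holds for all $A,\g>0$.
\end{theorem}

The limiting densities above are positive almost surely, so the corresponding measures are equivalent to $\mu$. Hence these two theorems contain Theorem \ref{THM:main}, as well as its precise forms \cite[Theorems 1.12 and 1.16]{OOT}.

\section{Notations and basic lemmas}

\subsection{Sobolev and Besov spaces}

Throughout the paper,
\[
b=\min(\be,\tfrac34),\qquad \dl=\tfrac b{16},\qquad \tfrac12<s\le\tfrac{1+b}2,
\]
where $s$ is arbitrary in this range. It suffices to prove Theorem \ref{THM:def}\,(iii) for such $s$. Constants never depend on the cutoffs $M$ and $N$.

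Let $H=H^1(\T^3)$, with $\jb{h,k}_H=\sum_ng_n(h)g_{-n}(k)$, and let $H_N=\pi_NH$. Under $\mu$, the field $u_N$ is a standard Gaussian vector in the Euclidean space $H_N$. We write $\|\cdot\|_p$ for the $L^p(\T^3)$-norm and $\dist$ for the distance in $H$.

Let $\B^a=B^a_{\infty,1}(\T^3)$, with norm $\sum_j2^{aj}\|\Delta_jf\|_\infty$, where the $\Delta_j$ are smooth Littlewood--Paley projectors. These spaces are separable, and $\B^a$ embeds compactly in $\B^{a'}$ for $a>a'$. We have
\[
\B^s\subset H^s\cap L^4,\qquad H\subset\B^{-s}\subset H^{-1}.
\]
Duality and the description of $B^s_{1,\infty}$ by differences \cite[Chapter 2]{BCD} give
\begin{equation}\label{dual}
\bigg|\int_{\T^3}Fy\,dx\bigg|\les\|y\|_{\B^{-s}}
\Big(\|F\|_1+\sup_{\xi\ne0}|\xi|^{-s}\|F(\cdot+\xi)-F\|_1\Big).
\end{equation}
We also use the elementary convolution bound
\begin{equation}\label{sum}
\sum_{k\in\Z^3}\jb k^{-a}\jb{n-k}^{-a'}\les\jb n^{3-a-a'},\qquad a,a'<3<a+a'.
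\end{equation}

\subsection{On the Hartree energy}

Put
\[
Q(f)=\int_{\T^3}(V*f^2)f^2\,dx=\|f^2\|_{H^{-\be/2}}^2,\qquad [f]=Q(f)^{\frac14}.
\]
The potential $V=V_\be$ is an even probability density. Indeed, it equals $\Gamma(\frac\be2)^{-1}\int_0^\infty t^{\be/2-1}e^{-t}p_t\,dt$, where $p_t$ is the heat kernel of $\T^3$.

\begin{lemma}\label{LEM:Q}
\textup{(i)} $[\,\cdot\,]$ is a norm, and $\|f\|_2\le[f]\le\|f\|_4$.

\smallskip\noindent
\textup{(ii)} $\big|\int_{\T^3}(V*f^2)fy\,dx\big|\les\|y\|_{\B^{-s}}[f]^2\|f\|_{H^s}$.

\smallskip\noindent
\textup{(iii)} Let $(\be,\g)$ be as in Theorem \ref{THM:foc}\,\textup{(i)}, or let $(\be,\g)=(2,3)$. For every $\eps>0$,
\[
Q(f)\le\eps\|f\|_H^2+C_\eps\|f\|_2^{2\g}.
\]
\end{lemma}

\begin{proof}
(i) We have $[f]=\|(V_{\be/2}*f^2)^{1/2}\|_4$, which is a mixed Lebesgue norm. The two bounds follow from $\ft V(0)=1$ and $0\le\ft V\le1$.

(ii) We claim that for each $i\in\{1,2,3\}$,
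\begin{equation}\label{tri}
\|(V*(f_1f_2))f_3\|_1\le\|f_i\|_2\prod_{j\ne i}[f_j].
\end{equation}
For $i=3$, use $|V*(f_1f_2)|^2\le(V*f_1^2)(V*f_2^2)$ and $\|V*f^2\|_2\le[f]^2$. For $i=1$, the left side is at most
\[
\int_{\T^3}|f_1f_2|\,(V*|f_3|)\,dx\le\|f_1\|_2\Big(\int_{\T^3}f_2^2\,(V*f_3^2)\,dx\Big)^{\frac12}\le\|f_1\|_2[f_2][f_3].
\]
The case $i=2$ is the same. Now take $F=(V*f^2)f$ in \eqref{dual}. The difference $F(\cdot+\xi)-F$ is a sum of three terms, each with one factor $f(\cdot+\xi)-f$. Place this factor in $L^2$ by \eqref{tri}, where its norm is $O(|\xi|^s\|f\|_{H^s})$.

(iii) If $\g=2$, then $\be>3$ and $V$ is bounded, so $Q(f)\les\|f\|_2^4$. Otherwise, $a=\frac{2\g-4}{\g-1}$ lies in $(0,1]$ and satisfies $\be\ge3-a$. Sobolev's inequality, used twice, and interpolation give
\[
Q(f)\le\|f^2\|_{H^{-(3-a)/2}}^2\les\|f\|_{12/(6-a)}^4\les\|f\|_{H^{a/4}}^4\le\|f\|_2^{4-a}\|f\|_H^a.
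\]
Since $\frac{4-a}{2-a}=\g$, Young's inequality finishes the proof.
\end{proof}

The next lemma bounds all the error terms in the paper. Let $\X$ be the Banach space of quadruples $\Xi=(y,z,T,\zeta)$, where $y\in\B^{-s}$, $z\in\B^s$, $T$ is a bounded bilinear form on $H^{1-\dl}$, and $\zeta\in H^*$. For $h\in H$, write $\ta=h-z$ and define
\begin{align*}
P(\Xi,h)&=T[h,h]+\zeta(h)+\int_{\T^3}(V*\ta^2)\ta y\,dx+\frac{Q(\ta)-Q(h)}4+\|y+\ta\|_{H^{-1}}^2,\\
\EE(h)&=1+\|h\|_H^2+Q(h).
\end{align*}

\begin{lemma}\label{LEM:P}
For $\Xi,\Xi'\in\X$ and $d=\|\Xi-\Xi'\|$, we have
\begin{align}
|P(\Xi,h)|&\les(1+\|\Xi\|)^4\,\EE(h)^{1-\dl/2},\label{P1}\\
|P(\Xi',h)-P(\Xi,h)|&\les(d+d^4)(1+\|\Xi\|)^4\,\EE(h)^{1-\dl/2}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Write $\EE=\EE(h)$. Lemma \ref{LEM:Q}\,(i) and interpolation give
\[
\|h\|_{H^a}\le\EE^{\frac{1+a}4}\quad(0\le a\le1),\qquad [h]\le\EE^{\frac14},\qquad \big|[\ta]-[h]\big|\les\|\Xi\|.
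\]
Up to the factor $C(1+\|\Xi\|)^4$, the five terms of $P$ are therefore bounded by
\[
\EE^{1-\frac\dl2},\qquad\EE^{\frac12},\qquad\EE^{\frac{3+s}4},\qquad\EE^{\frac34},\qquad\EE^{\frac12},
\]
where the third bound uses Lemma \ref{LEM:Q}\,(ii). Since $\frac{3+s}4\le\frac{31}{32}<1-\frac\dl2$, we obtain \eqref{P1}.

For $d>0$, the function $t\mapsto P(\Xi+t(\Xi'-\Xi)/d,h)$ is a polynomial of degree at most $4$. On $[0,1]$ it is bounded by a constant times the right side of \eqref{P1}, and hence so are its coefficients. Comparing $t=d$ with $t=0$ gives \eqref{P2}.
\end{proof}

\subsection{Tools from stochastic analysis}\label{SUB:tools}

Let $Y(t)$, $0\le t\le1$, be a cylindrical Brownian motion on $H$, and put $B_n(t)=g_n(Y(t))$. Then $\E[B_n(t)B_m(t')]=\ind_{n+m=0}\min(t,t')$. The field $Y=Y(1)$ has law $\mu$, and $Y_N(t)=\pi_NY(t)$ is a standard Brownian motion in $H_N$.

We regard the Wick products $\wick{g_{n_1}\cdots g_{n_j}}$ as polynomials in $u$. Their generating function is
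\begin{equation}\label{gen}
\exp\big(\jb{u,k}_H-\tfrac12\|k\|_H^2\big),\qquad k\in H_N,
\end{equation}
so they obey the binomial formula under shifts of $u$. The Wick products $\wick{B_{n_1}\cdots B_{n_j}}(t)$, taken with respect to the law at time $t$, are martingales.

We use two standard facts \cite[Chapters 3 and 5]{Ja}. By \emph{Wick's theorem}, the expectation of a product of Wick monomials is a sum over the pairings of the factors in which no pair lies within one monomial; each pairing contributes the product of its covariances. By \emph{hypercontractivity}, all $L^p(\Omega)$-norms with $1\le p<\infty$ are equivalent on Wiener chaoses of bounded degree.

In particular, if $X$ is a random trigonometric polynomial with a translation invariant law and with coefficients in chaoses of bounded degree, then
\begin{equation}\label{besov}
\|X\|_{L^p(\Omega;\B^{a'})}\les\|X\|_{L^2(\Omega;H^a)},\qquad a'<a,\quad p<\infty.
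\end{equation}
To see this, take $p$ large and combine $\|\Delta_jX\|_\infty\les2^{3j/p}\|\Delta_jX\|_p$ with $\E\|\Delta_jX\|_p^p=\E|\Delta_jX(0)|^p\les(\E\|\Delta_jX\|_2^2)^{p/2}$.

Let $\DD_N$ be the set of drifts $h(t)=\int_0^t\dot h\,dt'$ such that $\dot h$ is $H_N$-valued, progressively measurable for the filtration of $Y_N(\cdot)$, and $\E\int_0^1\|\dot h\|_H^2dt<\infty$. Note that $\DD_M\subset\DD_N$ for $M\le N$.

\begin{lemma}[Bou\'e--Dupuis formula; {\cite{BD}, \cite[Theorem 7]{Us}}]\label{LEM:BD}
If $F:H_N\to\R$ is Borel, bounded below, and of polynomial growth, then
\[
-\log\E\big[e^{-F(Y_N)}\big]=\inf_{\ta\in\DD_N}\E\bigg[F(Y_N+\ta(1))+\frac12\int_0^1\|\dot\ta\|_H^2\,dt\bigg].
\]
\end{lemma}

\begin{lemma}[Gaussian concentration; \cite{Ma}]\label{LEM:Ma}
For every Borel set $G\subset H_N$ of positive measure,
\[
\E\big[\exp\big(\tfrac14\dist(Y_N,G)^2\big)\big]\le\PP(Y_N\in G)^{-1}.
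\]
\end{lemma}

\section{On the stochastic terms}

\subsection{Expansion of the potential energy}

For $\n=(n_1,\dots,n_4)\in(\Z^3)^4$, let
\begin{equation}\label{w}
w(\n)=\ind_{n_1+\dots+n_4=0}\,\frac{\ft V(n_1+n_2)+\ft V(n_1+n_3)+\ft V(n_1+n_4)}{12\jb{n_1}\jb{n_2}\jb{n_3}\jb{n_4}},
\qquad w_N=w\,\ind_{\max|n_j|\le N}.
\end{equation}
These kernels are nonnegative, symmetric, and even, and $\frac14Q(u_N)=\sum_\n w_N(\n)g_{n_1}g_{n_2}g_{n_3}g_{n_4}$. Thus
\begin{equation}\label{WN}
W_N(u)=\sum_\n w_N(\n)\,\wick{g_{n_1}g_{n_2}g_{n_3}g_{n_4}},\qquad v_N=24\|w_N\|_{\ell^2}^2.
\end{equation}
If $C_N(x-x')$ denotes the covariance of $u_N$, then
\[
\wick{u_N(x)^2}\ \wick{u_N(x')^2}=\wick{u_N(x)^2u_N(x')^2}+4C_N(x-x')\,\wick{u_N(x)u_N(x')}+2C_N(x-x')^2.
\]
Integrate this against $\frac14V(x-x')$. With $\tau_N=\frac12\sum_{|n|\le N}\jb n^{-4}$, we have $\int VC_N^2\,dx=\alpha_N+2\tau_N$ and $\ft{VC_N}(n)=\kappa_N(n)+\jb n^{-2}$ for $|n|\le N$. We obtain the polynomial identity
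\begin{equation}\label{chaos}
R_N^\dia=W_N+L_N,\qquad L_N(u)=\|u_N\|_{H^{-1}}^2-\tau_N.
\end{equation}

The gradient $D_N(t)\in H_N$ and the half Hessian $T_N$ of $W_N$ are given by
\begin{align*}
g_{-n}(D_N(t))&=4\sum_{n_2,n_3,n_4}w_N(n,n_2,n_3,n_4)\,\wick{B_{n_2}B_{n_3}B_{n_4}}(t),\\
T_N[h,k]&=6\sum_\n w_N(\n)\,g_{n_1}(h)g_{n_2}(k)\,\wick{B_{n_3}B_{n_4}}(1).
\end{align*}
Fix $\ld\ge0$. We write $D_N=D_N(1)$ and, for $M\le N$,
\begin{gather*}
\ZZ_N=\int_0^1D_N(t)\,dt,\qquad X_N=Y_N-\ld\ZZ_N,\\
\Xi_{M,N}=\big(Y_M,\ \ld\pi_M\ZZ_N,\ T_M,\ -2\ld T_M[\ZZ_N,\cdot\,]\big),\qquad \Xi_N=\Xi_{N,N}.
\end{gather*}
For $\ta\in H_M$, the binomial formula reads
\[
W_M(Y+\ta)=W_M(Y)+\jb{D_M,\ta}_H+T_M[\ta,\ta]+\int_{\T^3}(V*\ta^2)\ta Y_M\,dx+\frac14Q(\ta).
\]
Take $\ta=\pi_M(h-\ld\ZZ_N)$ and use \eqref{chaos}. For all $h\in H$ and $M\le N$, this gives
\begin{equation}\label{expand}
\begin{split}
R_M^\dia(X_N+h)&=W_M(Y)+\jb{D_M,h-\ld\ZZ_N}_H+\ld^2T_M[\ZZ_N,\ZZ_N]\\
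&\quad+\tfrac14Q(h_M)+P(\Xi_{M,N},h_M)-\tau_M.
\end{split}
\end{equation}

\subsection{Connected diagrams}

For $0\le\eps\le\dl$, $r\in\{1,2,3\}$, and $n\in\Z^3$, put
\[
w^{(\eps)}(\n)=w(\n)\prod_{j=1}^4\jb{n_j}^\eps,\qquad S_r^{(\eps)}(n)=\sum_{\n:\ n_1+\dots+n_r=n}w^{(\eps)}(\n)^2.
\]
By symmetry, $S_3^{(\eps)}=S_1^{(\eps)}$. The two remaining sums are estimated as follows.

\begin{lemma}\label{LEM:S}
We have $S_1^{(\eps)}(n)\les\jb n^{-2-2b+8\eps}$ and $S_2^{(\eps)}(n)\les\jb n^{-2-b+8\eps}$.
\end{lemma}

\begin{proof}
Let $a=2-2\eps$. Then $w^{(\eps)}(\n)^2\les\sum_{j=2}^4\jb{n_1+n_j}^{-2b}\prod_i\jb{n_i}^{-a}$. In $S_1^{(\eps)}$, we may take $j=2$ by symmetry. With $k=n_1+n_2$, two applications of \eqref{sum} give
\[
S_1^{(\eps)}(n)\les\jb n^{-a}\sum_k\jb{k-n}^{-a}\jb k^{3-2a-2b}\les\jb n^{6-4a-2b}.
\]
In $S_2^{(\eps)}$, the term $j=2$ is $O(\jb n^{6-4a-2b})$ by \eqref{sum}. For $j=3,4$, we first sum over $n_1$. H\"older's inequality with $q=\frac3{3-b}$ and \eqref{sum} (note that $\frac32<aq<3$) give
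\[
\sum_{n_1}\jb{n_1+n_j}^{-2b}\jb{n_1}^{-a}\jb{n-n_1}^{-a}\les\big\|\jb{\,\cdot\,}^{-2b}\big\|_{\ell^{3/b}}\,\jb n^{\frac3q-2a}\les\jb n^{3-2a-b}.
\]
The remaining sum over $n_3+n_4=-n$ contributes $\jb n^{3-2a}$. Finally, $6-4a=-2+8\eps$.
\end{proof}

A \emph{diagram} consists of several copies of $w^{(\dl)}$, called vertices, and a pairing of all their arguments in which no pair lies within one vertex. The pairs are the edges of a $4$-regular multigraph. The \emph{value} of the diagram is the sum of the product of the kernels over all frequencies for which paired arguments add up to zero.

\begin{lemma}\label{LEM:diag}
Every connected diagram with three or four vertices has a finite value.
\end{lemma}

\begin{proof}
Write $S_r=S_r^{(\dl)}$, so that $S_r(n)\les\jb n^{-2-b/2}$ for $r=1,2,3$.

With three vertices, any two are joined by exactly two edges. The value is then $\sum_n\tr(A_n^3)$, where $A_n$ is the matrix $w^{(\dl)}(\mathbf k,-\mathbf l)$ indexed by $\mathbf k,\mathbf l\in(\Z^3)^2$ with $k_1+k_2=l_1+l_2=n$. This is at most
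\[
\sum_n\|A_n\|_{\rm HS}^3=\sum_nS_2(n)^{\frac32}<\infty.
\]

With four vertices, choose two adjacent ones. By connectedness, they are joined by $r\in\{1,2,3\}$ edges. Counting degrees shows that the other two are also joined by $r$ edges. Summing over these two groups of edges leaves two copies of
\[
F(\mathbf k,\mathbf k')=\sum_{\mathbf l\in(\Z^3)^r}w^{(\dl)}(\mathbf k,\mathbf l)\,w^{(\dl)}(\mathbf k',-\mathbf l),\qquad\mathbf k,\mathbf k'\in(\Z^3)^{4-r},
\]
and each argument of one copy is paired with an argument of the other. By Cauchy--Schwarz, the value is at most $\|F\|_{\ell^2}^2$. Now $F$ vanishes unless the entries of $\mathbf k$ and of $\mathbf k'$ have opposite sums. Cauchy--Schwarz in $\mathbf l$ therefore gives $\|F\|_{\ell^2}^2\le\sum_nS_{4-r}(n)^2<\infty$.
\end{proof}

\subsection{Moment bounds}

\begin{proposition}\label{PROP:sto}
Let $\be>0$ and $1\le p<\infty$.

\smallskip\noindent
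\textup{(i)} The family $(\Xi_{M,N})_{M\le N}$ is bounded, and the sequence $(\Xi_N)$ is Cauchy, in $L^p(\Omega;\X)$.

\smallskip\noindent
\textup{(ii)} The sequence $\E\,T_N[\ZZ_N,\ZZ_N]$ converges.

\smallskip\noindent
\textup{(iii)} We have $\E\int_0^1\|D_N(t)\|_H^2\,dt=v_N$ and $\E\|D_N\|_H^2=4v_N$. For $M\le N$, the variable $\jb{D_M,\ZZ_N}_H$ has mean $v_M$ and uniformly bounded variance.
\end{proposition}

\begin{proof}
For $M\le N$, Wick's theorem gives
\begin{equation}\label{cov}
\E\big[g_n(D_M(t))\,g_{-n}(D_N(t'))\big]=96\min(t,t')^3\sum_{n_2,n_3,n_4}w_M(n,n_2,n_3,n_4)^2\les\jb n^{-2-2b},
\end{equation}
where the bound is Lemma \ref{LEM:S} with $\eps=0$. Summing the identity over $n$ yields the three expectations in (iii). By \eqref{cov} and dominated convergence, $\ZZ_N$ is Cauchy in $L^2(\Omega;H^a)$ for $a<\frac12+b$. Also, $Y_N$ is Cauchy in $L^2(\Omega;H^a)$ for $a<-\frac12$. Hence \eqref{besov} proves (i) for the first two components.

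We expand the remaining quantities by Wick's theorem. Each expansion consists of a fixed number of diagrams, with kernels dominated by $w^{(\dl)}$ and time factors at most $1$. If these diagrams are connected, Lemma \ref{LEM:diag} gives a bound uniform in the cutoffs and the times. If, in addition, one kernel vanishes on $\{\max|n_j|\le M\}$, as $w_N-w_M$ does, then the bound tends to zero as $M\to\infty$ by dominated convergence. It remains to check connectedness.

\smallskip\noindent
$\bullet$ \emph{The form $T_N$.} Its norm on $H^{1-\dl}$ is at most the operator norm of the matrix
\[
\Gamma(n_1,n_2)=6\jb{n_1}^\dl\jb{n_2}^\dl\sum_{n_3,n_4}w_N(\n)\,\wick{B_{n_3}B_{n_4}}(1),
\]
and $\|\Gamma\|^4\le\tr((\Gamma\Gamma^*)^2)$. Complex conjugation only changes the signs of $n_1$ and $n_2$. Thus $\E\tr((\Gamma\Gamma^*)^2)$ is a sum of diagrams with four vertices, which the trace joins in a cycle. The same applies to $T_N-T_M$.

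\smallskip\noindent
$\bullet$ \emph{The functional $T_M[\ZZ_N,\cdot\,]$.} The diagrams of $\E\|T_M[D_N(t),\cdot\,]\|_{H^*}^2$ have four vertices and contain the path $D$--$T$--$T$--$D$. The same applies to both terms on the right of
\[
T_N[D_N(t),\cdot\,]-T_M[D_M(t),\cdot\,]=(T_N-T_M)[D_N(t),\cdot\,]+T_M[D_N(t)-D_M(t),\cdot\,].
\]
Integration in $t$ and hypercontractivity complete the proof of (i).

\smallskip\noindent
$\bullet$ \emph{Part \textup{(ii)}.} The diagrams of $\E\,T_N[D_N(t),D_N(t')]$ have three vertices and contain the path $D$--$T$--$D$. They converge as $N\to\infty$, uniformly in $t$ and $t'$.

\smallskip\noindent
$\bullet$ \emph{The variance in \textup{(iii)}.} In $\E[\jb{D_M,D_N(t)}_H^2]$, each inner product joins two of the four vertices. The pairings with no edge between the two inner products add up to the square of the mean, and all other pairings are connected. So $\jb{D_M,D_N(t)}_H$ has bounded variance, and we integrate in $t$.
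\end{proof}

\section{Construction of the Gibbs measures}

\subsection{Convergence of the potential energies}\label{SUB:conv}

Since $\sum\jb n^{-4}<\infty$, both $m_N$ and $L_N$ converge in $L^2(\mu)$. If $\be>\frac12$, then $w\in\ell^2$ by Lemma \ref{LEM:S}. In this case $v_N$ is bounded, and $W_N$ and $R_N^\dia$ converge in $L^2(\mu)$. If $\be>1$, then $\kappa_N(n)$ increases with $N$ and
\begin{equation}\label{kappa}
0\le\kappa_N(n)\le\sum_k\big(\jb{n+k}^{-\be-2}+\jb k^{-\be-2}\big)\les1,
\end{equation}
so $K_N$ and $R_N$ converge as well. By hypercontractivity, all these limits hold in every $L^p(\mu)$ with $p<\infty$. The same then follows for $\RR_N$.

The densities in Theorem \ref{THM:def}\,(i), (ii) and Theorem \ref{THM:foc} thus converge in probability. To prove that they converge in $L^p(\mu)$, it is enough to bound them in $L^q(\mu)$ for some $q>p$.

\subsection{Variational formulation}\label{SUB:var}

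Let $\be,\ld>0$. For a bounded Borel function $f$ on $H_N$, put
\[
J_N(f)=-\log\E\exp\big(-f(Y_N)-\ld R_N^\dia(Y)-\tfrac12\ld^2v_N\big).
\]

\begin{proposition}\label{PROP:var}
There is a convergent sequence $c_N$, independent of $f$, such that
\begin{equation}\label{var}
J_N(f)=c_N+\inf_{h\in\DD_N}\big\{\E f(X_N+h(1))+I_N(h)\big\},
\end{equation}
where
\[
I_N(h)=\E\bigg[\ld P(\Xi_N,h(1))+\frac\ld4Q(h(1))+\frac12\int_0^1\|\dot h\|_H^2\,dt\bigg].
\]
Moreover, there are $c_0,C>0$ such that
\begin{equation}\label{coer}
I_N(h)\ge c_0\,\E[\EE(h(1))]-C,\qquad I_N(0)\le C.
\end{equation}
In particular, $J_N(0)$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{RN} and Lemma \ref{LEM:Q}\,(i), $R_N^\dia$ is a polynomial on $H_N$ with a positive definite quartic part. It is therefore bounded below, and Lemma \ref{LEM:BD} applies to $f+\ld R_N^\dia$. The substitution $\dot h(t)=\dot\ta(t)+\ld D_N(t)$ is a bijection of $\DD_N$, and $Y_N+\ta(1)=X_N+h(1)$. Since $D_N(t)$ is a martingale,
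\begin{align*}
\E\bigg[\ld\jb{D_N,\ta(1)}_H+\frac12\int_0^1\|\dot\ta\|_H^2\,dt\bigg]
&=\E\int_0^1\Big(\ld\jb{D_N(t),\dot\ta}_H+\frac12\|\dot\ta\|_H^2\Big)dt\\
&=\frac12\E\int_0^1\|\dot h\|_H^2\,dt-\frac{\ld^2v_N}2.
\end{align*}
Now use \eqref{expand} with $M=N$, together with $\E W_N(Y)=0$. This gives \eqref{var} with $c_N=\ld^3\E\,T_N[\ZZ_N,\ZZ_N]-\ld\tau_N$, which converges by Proposition \ref{PROP:sto}\,(ii).

By \eqref{P1} and Young's inequality, $|P(\Xi,h)|\le\eps\EE(h)+C_\eps(1+\|\Xi\|)^{8/\dl}$ for any $\eps>0$. Since $\|h(1)\|_H^2\le\int_0^1\|\dot h\|_H^2dt$, Proposition \ref{PROP:sto}\,(i) gives \eqref{coer}.
\end{proof}

\subsection{Exponential integrability in the defocusing case: $\be>\frac12$}

\begin{proof}[Proof of Theorem \ref{THM:def}\,\textup{(i)} and \textup{(ii)}]
For $\be>\frac12$, both $v_N$ and $J_N(0)$ are bounded. Hence $\sup_N\E_\mu[e^{-\ld R_N^\dia}]<\infty$ for every $\ld>0$. By Subsection \ref{SUB:conv}, this proves (ii).

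Let $\be>1$. Grouping $n$ with $-n$, we write $K_N$ as a sum of independent terms $t_n(|g_n|^2-1)$, where $0\le t_n\les\jb n^{-2}$ by \eqref{kappa}. If $\xi\ge0$ has mean $1$ and $t\ge0$, then
\[
\E e^{-t(\xi-1)}\le e^t\big(1-t+\tfrac12t^2\E[\xi^2]\big)\le e^{t^2\E[\xi^2]/2}.
\]
Thus $\sup_N\E_\mu[e^{-\ld K_N}]<\infty$ for every $\ld>0$. Since $R_N=R_N^\dia+K_N$, part (i) follows by Cauchy--Schwarz.
\end{proof}

\subsection{Exponential integrability in the focusing case: $\be\ge2$}

\begin{proof}[Proof of \eqref{conv} in Theorem \ref{THM:foc}\,\textup{(i)} and \textup{(iii)}]
We use Section 3 with $\ld=0$. Then $X_N=Y_N$, and both $D_N$ and $\Xi_N=(Y_N,0,T_N,0)$ are functions of $Y_N$. Let $G_N\subset H_N$ be the set of values of $Y_N$ for which
\[
|W_N|+|K_N|+|m_N|+\|D_N\|_H+\|\Xi_N\|+\sup_{j\ge0}2^{-j}\|\pi_{2^j}Y_N\|_2^2\le\Lambda.
\]
The supremum is at most $C+\sum_j2^{-j}|m_{2^j}(Y)|$. By Subsection \ref{SUB:conv} and Proposition \ref{PROP:sto}, the left side therefore has bounded expectation. We fix $\Lambda$ so that $\PP(Y_N\in G_N)\ge\frac12$ for all $N$. The constants in \eqref{F1}--\eqref{F3} below do not depend on $\s$ or $A$.

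Let $u\in H_N$ and $y\in G_N$, and put $h=u-y$. By \eqref{kappa},
\[
|K_N(u)-K_N(y)|\les\|y\|_{H^{-1}}\|h\|_H+\|h\|_2^2\les\EE(h)^{\frac12}.
\]
Hence \eqref{expand}, \eqref{P1}, and Lemma \ref{LEM:Q}\,(iii) give, for every $\eps>0$,
\begin{equation}\label{F1}
R_N(u)\le\tfrac14Q(h)+C\EE(h)^{1-\frac\dl2}\le\eps\|h\|_H^2+C_\eps\big(1+\|h\|_2^{2\g}\big).
\end{equation}
To control $\|h\|_2$, split into dyadic shells:
\[
\bigg|\int_{\T^3}yh\,dx\bigg|\les\sum_{j\ge0}2^{\frac j2}\min\big(\|h\|_2,\,2^{-j}\|h\|_H\big)\les\|h\|_2^{\frac12}\|h\|_H^{\frac12}.
\]
Since $\|h\|_2^2=m_N(u)-m_N(y)-2\int yh\,dx$, Young's inequality yields
\begin{equation}\label{F2}
\|h\|_2^2\les1+|m_N(u)|+\|h\|_H^{\frac23}.
\end{equation}
Insert \eqref{F2} in \eqref{F1} and minimize over $y\in G_N$. With $d=\dist(u,G_N)$, we get
\begin{equation}\label{F3}
R_N(u)\le\eps d^2+C_\eps\big(1+|m_N(u)|^\g+d^{\frac{2\g}3}\big).
\end{equation}

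If $\g<3$, fix $q>p$, and take $\eps=(8q\s)^{-1}$ and $A\ge\s C_\eps$. If $(\be,\g)=(2,3)$, take $\eps=1$, $A\ge\s C_1$, $\s_0=\frac1{4(1+C_1)}$, and $q=\s_0/\s$. In both cases \eqref{F3} gives
\[
q\RR_N(u)\le C+\tfrac14\dist(u,G_N)^2.
\]
By Lemma \ref{LEM:Ma}, $\E_\mu[e^{q\RR_N}]\le2e^C$ for all $N$. This proves \eqref{conv} for $1\le p<q$.
\end{proof}

\subsection{Non-normalizability of the focusing Gibbs measure}

\begin{proof}[Proof of \eqref{div} in Theorem \ref{THM:foc}\,\textup{(ii)} and \textup{(iii)}]
Fix $M\ge2$, and let $\nu$ be the image of $\mu$ under the map
\[
g_n\longmapsto\frac{1+g_n}{\sqrt2}\quad(|n|\le M),\qquad g_n\longmapsto g_n\quad(|n|>M).
\]
Put $\phi=\sum_{|n|\le M}\jb n^{-1}e_n$, so that $\|\phi\|_H^2=\dim H_M$. On $H_M$, the measure $\nu$ is Gaussian with mean $\phi/\sqrt2$ and covariance $\frac12\mathrm{Id}$. Hence $d\nu/d\mu$ is bounded, and
\[
\E_\nu\Big[\log\frac{d\nu}{d\mu}\Big]=\frac{\log2}2\dim H_M\les M^3.
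\]
Let $N\ge M$. Since $\E_\nu|g_n|^2=1$ for every $n$, we have $\E_\nu m_N=\E_\nu K_N=0$ and $\E_\nu L_N=\tau_N$. By independence, $\E_\nu[m_N^2]\les\sum\jb n^{-4}$. Thus $\E_\nu|m_N|^\g\le C_\g$ by hypercontractivity.

The $\nu$-expectation of the generating function \eqref{gen} is
\[
\exp\big(\jb{\phi,k'}_H-\tfrac12\|k'\|_H^2\big),\qquad k'=\pi_Mk/\sqrt2.
\]
Comparing the terms of degree four in $k$ gives $\E_\nu W_N=\frac14W_M(\phi)$. Moreover, $K_M(\phi)=0$ and $L_M(\phi)=\tau_M$. By \eqref{chaos},
\[
\E_\nu R_N=\tfrac14\big(R_M(\phi)-\tau_M\big)+\tau_N\ge\tfrac14R_M(\phi).
\]
For $|n|\le M/2$, we have $\ft{\phi^2}(n)\ge\sum_{|k|\le M/2}\jb k^{-1}\jb{n-k}^{-1}\ges M$. Also $\alpha_M\le\s_M^2\les M^2$. Parseval's identity in \eqref{RN} then gives
\[
R_M(\phi)\ge\frac14\sum_{0<|n|\le M/2}\jb n^{-\be}\,\ft{\phi^2}(n)^2-\frac{\alpha_M}2\ge cM^{5-\be}-CM^2.
\]
By Jensen's inequality,
\begin{equation}\label{lower}
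\log\E_\mu[e^{\RR_N}]\ge\E_\nu\Big[\RR_N-\log\frac{d\nu}{d\mu}\Big]\ge c\s M^{5-\be}-CM^3-C\s M^2-C_\g A,
\end{equation}
where $c,C>0$ depend only on $\be$. Since $d\nu/d\mu$ is bounded, $\RR_N\to\RR$ in $L^1(\nu)$, so \eqref{lower} also holds for $\RR$. The right side tends to infinity with $M$ if $\be<2$, or if $\be=2$ and $\s>C/c$. This completes the proof of Theorem \ref{THM:foc}.
\end{proof}

\begin{remark}
Since $\E_\nu K_N=0$, the bound \eqref{lower} holds for every $\be>0$ if $R_N$ is replaced by $R_N^\dia$. So the focusing partition functions also diverge for $0<\be\le1$ after this further renormalization, as anticipated in \cite{OOT}.
\end{remark}

\section{Further analysis in the defocusing case: $0<\be\le\frac12$}

It remains to prove Theorem \ref{THM:def}\,(iii). With $\rho_N$ as in \eqref{rhoN}, we have
\begin{equation}\label{laplace}
Z_N=e^{-J_N(0)},\qquad\int e^{-f(u_N)}\,d\rho_N=e^{J_N(0)-J_N(f)}.
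\end{equation}

\subsection{Tightness}

The following lemma says that $\rho_N$ gives little mass to sets that are far, in $H$, from the explicit field $X_N$.

\begin{lemma}\label{LEM:conc}
Let $U\subset H_N$ be a Borel set and $r>0$. If $\PP(\dist(X_N,U)\ge r)\ge\frac12$, then
\[
\rho_N(u_N\in U)\le Ce^{-c_0r^2/2},
\]
where $C$ does not depend on $N$, $U$, or $r$.
\end{lemma}

\begin{proof}
Take $f=c_0r^2\ind_{H_N\setminus U}$. On the event $\dist(X_N,U)\ge r$, every $h\in H_N$ satisfies $f(X_N+h)+c_0\|h\|_H^2\ge c_0r^2$. Proposition \ref{PROP:var} then gives $J_N(f)\ge\frac12c_0r^2-C$. Since $\ind_U\le e^{-f}$, the claim follows from \eqref{laplace}.
\end{proof}

Fix $s'\in(\frac12,s)$. By Proposition \ref{PROP:sto} with $s'$ in place of $s$, there is $\Lambda$ such that $\PP(\|X_N\|_{\B^{-s'}}\le\Lambda)\ge\frac12$ for all $N$. Since $\|h\|_{\B^{-s'}}\le C'\|h\|_H$, Lemma \ref{LEM:conc} gives
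\[
\rho_N\big(\|u_N\|_{\B^{-s'}}>\Lambda+C'r\big)\le Ce^{-c_0r^2/2}.
\]
Hence the laws of $u_N$ under $\rho_N$ are tight on $\B^{-s}$.

\subsection{Uniqueness of the limiting Gibbs measure}\label{SUB:uniq}

Let $f$ be bounded and Lipschitz on $\B^{-s}$. By Proposition \ref{PROP:var}, the sequence $J_N(f)$ is bounded. Given $M$, choose $h\in\DD_M$ attaining the infimum in \eqref{var} for $J_M(f)$ up to an error $1/M$. By \eqref{coer}, $\E[\EE(h(1))]$ is bounded uniformly in $M$. For $N\ge M$, the same drift belongs to $\DD_N$, so
\begin{align*}
J_N(f)-J_M(f)&\le\frac1M+|c_N-c_M|+\mathrm{Lip}(f)\,\E\|X_N-X_M\|_{\B^{-s}}\\
&\quad+\ld\,\E\big|P(\Xi_N,h(1))-P(\Xi_M,h(1))\big|.
\end{align*}
By \eqref{P2}, H\"older's inequality, and Proposition \ref{PROP:sto}\,(i), the right side tends to zero as $M\to\infty$, uniformly in $N\ge M$. Therefore $\limsup_NJ_N(f)\le\liminf_MJ_M(f)$, and $J_N(f)$ converges.

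By \eqref{laplace}, $Z_N$ has a limit in $(0,\infty)$ and $\int e^{-f(u_N)}d\rho_N$ converges. Up to an additive constant, every bounded Lipschitz function has the form $e^{-f}$. Together with tightness, this shows that the law of $u_N$ under $\rho_N$ converges weakly to a probability measure $\rho$ on $\B^{-s}$. Finally, $u-u_N$ has the same law under $\rho_N$ as under $\mu$, so it tends to zero in probability in $\B^{-s}$. Thus $\rho_N\to\rho$ weakly.

\subsection{Singularity of the defocusing Gibbs measure}

We show that $R_M^\dia/v_M$ is close to $0$ under $\mu$ but is below $-\ld/2$ under $\rho$. Note that now $b=\be$.

First we bound $v_M$ from below. In \eqref{w}, keep only the term $\ft V(n)$ with $n=n_1+n_2$, and restrict to $|n_1|,|n_3|\le|n|\le M/2$. This gives
\[
v_M\ges\sum_{|n|\le M/2}\jb n^{-2-2\be}\sim\sum_{|n|\le M}\jb n^{-2-2\be}.
\]
Hence $v_M\to\infty$, because $\be\le\frac12$. By \eqref{cov}, we also get $\E\|\pi_M\ZZ_N\|_H^2\les v_M$ for $N\ge M$. Proposition \ref{PROP:sto}\,(i) then yields
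\[
\E\big|T_M[\ZZ_N,\ZZ_N]\big|\le\E\big[\|T_M[\ZZ_N,\cdot\,]\|_{H^*}\|\pi_M\ZZ_N\|_H\big]\les\sqrt{v_M}.
\]
We bound the other terms of \eqref{expand} by $\E[W_M(Y)^2]=v_M$, Proposition \ref{PROP:sto}, and \eqref{P1}. Since $\jb{D_M,\ZZ_N}_H$ has mean $v_M$ and bounded variance, we obtain, for every $r>0$ and all $N\ge M$,
\begin{equation}\label{sing}
\E\sup_{\|h\|_H\le r}\big|R_M^\dia(X_N+h)+\ld v_M\big|\le C(r)\sqrt{v_M}.
\end{equation}

Consider the open set $U_M=\{u\in\B^{-s}:R_M^\dia(u)>-\ld v_M/2\}$. Membership in $U_M$ depends only on $u_M$. By \eqref{chaos}, $\|R_M^\dia\|_{L^2(\mu)}\les\sqrt{v_M}$, so $\mu(U_M)\to1$.

On the other hand, fix $r>0$. By \eqref{sing} and Markov's inequality, there is $M(r)$ such that $\PP(\dist(X_N,U_M\cap H_N)\ge r)\ge\frac12$ whenever $N\ge M\ge M(r)$. Weak convergence and Lemma \ref{LEM:conc} give
\[
\rho(U_M)\le\liminf_{N\to\infty}\rho_N(U_M)\le Ce^{-c_0r^2/2},\qquad M\ge M(r).
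\]
Since $r$ is arbitrary, $\rho(U_M)\to0$. Therefore $\mu(U_M)-\rho(U_M)\to1$, so $\mu$ and $\rho$ are mutually singular. This completes the proof of Theorem \ref{THM:def}, and hence of Theorem \ref{THM:main}. \qed

\end{document}
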